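\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A necessary and sufficient condition for the Naive Mean-Field approximation in high-dimensional GLMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

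\begin{document}
\maketitle

\begin{abstract}
We determine when the Naive Mean-Field (NMF) approximation is correct to leading order for canonical GLMs with bounded variance function and a design of bounded operator norm. For a broad class of product priors and responses, it is correct if and only if the off-diagonal part of the Hessian of the log-likelihood has squared Frobenius norm $o(p)$. An equivalent condition is $G_p=o(p)$, for an explicit functional $G_p$ of the design. This removes the covering hypothesis, and two of the three design assumptions, from a theorem of Mukherjee, Qiu and Sen. Second, for bounded priors we show that the error is $O(G_p\log(e+p/G_p))$, and that this rate is attained. The bound also improves the known Frobenius norm bounds for general Ising models. Finally, we extend the sufficient condition to unbounded priors and to Poisson regression.
\end{abstract}

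\section{Introduction}

Mean-field variational inference replaces a high-dimensional posterior distribution by the nearest product measure. It is widely used for regression models, and one would like to tell from the design whether the replacement is accurate. We answer this question for canonical generalized linear models (GLMs), at the level of the log-partition function.

Let $\lambda$ be a probability measure on $\R$ for which $b(\theta)=\log\int e^{\theta y}\,d\lambda(y)$ is finite for all real $\theta$. The choices $\mathcal N(0,1)$, $\mathrm{Bern}(1/2)$ and $\mathrm{Pois}(1)$ give linear, logistic and Poisson regression. We count point masses as Gaussian. Given a design $\X\in\R^{n\times p}$ with rows $x_i$, a response $y\in\R^n$ and a product prior $\pi_p$, the Hamiltonian, the partition function and the posterior are
\[
H(\beta)=\sum_{i=1}^n\big(y_i\ip{x_i}{\beta}-b(\ip{x_i}{\beta})\big),\qquad
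\mathcal Z_p=\int e^{H}d\pi_p,\qquad d\mu=\mathcal Z_p^{-1}e^Hd\pi_p .
\]
No generative model for $y$ is assumed. Write $\mathcal F(Q)=\E_QH-\KL(Q\|\pi_p)$.

\begin{definition}
The NMF error is $\Delta_p=\inf_Q\KL(Q\|\mu)=\log\mathcal Z_p-\sup_Q\mathcal F(Q)$, where $Q$ ranges over product measures. The NMF approximation is correct to leading order if $\Delta_p=o(p)$.
\end{definition}

\begin{assumption}[Likelihood]\label{as:b}
The function $b''$ is bounded.
\end{assumption}

\begin{assumption}[Design]\label{as:X}
$\|\X^\top\X\|_\op\le K$, where $K\ge1$ does not depend on $n$ or $p$.
\end{assumption}

Let $\off(\mathbf M)$ be the matrix $\mathbf M$ with its diagonal set to zero, and put
\[
\A_\beta=\off\big(\X^\top\diag(b''(\X\beta))\X\big),\qquad \A=\A_0=b''(0)\,\off(\X^\top\X).
\]
Mukherjee, Qiu and Sen \cite[Theorem 1]{MQS} proved that $\Delta_p=o(p)$ for i.i.d.\ priors on $[-1,1]$ under Assumptions \ref{as:b} and \ref{as:X}, uniform continuity of $b''$, and three further hypotheses:
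\begin{itemize}
\item[(H1)] $\sum_{i,j}x_{ij}^2\mathbf 1(|x_{ij}|>\delta)=o(p)$ for every $\delta>0$;
\item[(H2)] $\max_{|S|\le Cp}\sum_{i\in S}\|x_i\|^2=o(p)$ for every $C>0$;
\item[(H3)] for every $\eps>0$, the set $\{\A_\beta\gamma:\beta,\gamma\in[-1,1]^p\}$ has a $p\eps$-net in $\ell_1$ of size $e^{o(p)}$.
\end{itemize}
Their theorem gives no rate and no converse. We replace (H1)--(H3) by a condition on one number.

\begin{definition}
Write $x_i=a_ie_{j(i)}+r_i$, where $a_i=x_{i,j(i)}$ is an entry of $x_i$ of largest modulus. Thus $r_i$ is the row with its largest entry deleted. Set
\[
W_p=\max_{S\subseteq[n],\,|S|\le p}\ \sum_{i\in S}\|r_i\|^2,\qquad
G_p=\begin{cases}\Tr(\A^2)&\text{if $\lambda$ is Gaussian,}\\ \Tr(\A^2)+W_p&\text{otherwise.}\end{cases}
\]
\end{definition}

Under Assumption \ref{as:X}, $W_p=o(p)$ says that for each $\delta>0$ only $o(p)$ rows have $\|r_i\|>\delta$.

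\begin{theorem}[Characterization]\label{thm:iff}
Suppose Assumptions \ref{as:b} and \ref{as:X} hold. Let $\pi_p=\pi^{\otimes p}$, where $\int e^{cx^2}d\pi<\infty$ for some $c>0$ and the support of $\pi$ has an accumulation point. Assume that
\begin{equation}\label{eq:y}
h:=\X^\top(y-b'(0)\mathbf 1)\quad\text{satisfies}\quad\|h\|^2=O(p).
\end{equation}
Then the following are equivalent.
\begin{itemize}
\item[(a)] The NMF approximation is correct to leading order.
\item[(b)] $\sup_{\beta\in[-1,1]^p}\Tr(\A_\beta^2)=o(p)$.
\item[(c)] $G_p=o(p)$.
\end{itemize}
\end{theorem}

Condition \eqref{eq:y} also appears in \cite[Theorem 3]{MQS}. It holds in probability when $y$ is drawn from the model with $\|\beta^\star\|^2=O(p)$. Theorem 2 of \cite{MQS} assumes a trace condition as in (b), together with (H1), (H2) and a covering condition. Theorem \ref{thm:iff} shows that the trace condition alone is the exact criterion.

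Our second result gives the optimal rate. It is non-asymptotic, and it places no condition on $y$ or on the supports of the priors within $[-1,1]$. Let $\Psi(G)=G\log(e+p/G)$, with $\Psi(0)=0$. This function is increasing, and $\Psi(G)=o(p)$ if $G=o(p)$.

\begin{theorem}[Optimal rate]\label{thm:rate}
Let $\pi_p$ be any product measure on $[-1,1]^p$, and let $y\in\R^n$ be arbitrary.
\begin{itemize}
\item[(i)] Under Assumptions \ref{as:b} and \ref{as:X}, $\Delta_p\le C\,\Psi(G_p)$, where $C$ depends only on $b$ and $K$.
\item[(ii)] If $\lambda$ is Gaussian, then $\Delta_p\le80\,\Psi(\Tr(\A^2))$ for every design. The same bound holds for every Hamiltonian of the form $-\frac12\beta^\top\A\beta+\sum_ju_j(\beta_j)$, with $\A$ symmetric and zero on the diagonal and $u_j$ bounded.
\end{itemize}
Moreover, the rate cannot be improved for any GLM:
\begin{itemize}
\item[(iii)] Let $b''(0)>0$, and let $p=kq$ with integers $k\ge1$, $q\ge2$. There are a design with $\|\X^\top\X\|_\op=1/b''(0)$ and a response such that, for the uniform prior on $\{\pm1\}^p$,
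\[
k/2\le G_p\le k\qquad\text{and}\qquad\Delta_p\ge k\big(\tfrac14\log q-1\big).
\]
\end{itemize}
\end{theorem}

Hypotheses (H2) and (H3) imply $G_p=o(p)$, as we check in Section \ref{sec:ex}. Hence Theorem \ref{thm:rate}(i) contains \cite[Theorem 1]{MQS}. Our last result treats two settings which that theorem excludes. The extension to unbounded priors was proposed in \cite[Section 3]{MQS}.

\begin{theorem}[Unbounded priors and Poisson regression]\label{thm:ext}
Suppose Assumption \ref{as:X} holds and $G_p=o(p)$. Then $\Delta_p=o(p)$ in each of the following cases.
\begin{itemize}
\item[(i)] Assumption \ref{as:b} holds, $\pi_p$ is any product measure on $\R^p$ with $\mathcal Z_p<\infty$, and $\mu(\|\beta\|^2\le vp)\ge e^{-o(p)}$ for some constant $v$.
\item[(ii)] $b(\theta)=e^\theta-1$, $\pi_p=\pi^{\otimes p}$ for a mean zero $\pi$ on $[-1,1]$, and \eqref{eq:y} holds.
\end{itemize}
\end{theorem}

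If the data are drawn from the Bayesian model with an i.i.d.\ prior of finite variance, then $\E\,\mu(\|\beta\|^2>vp)=\pi_p(\|\beta\|^2>vp)\to0$ for large $v$. In that case (i) applies with probability tending to one.

\medskip\noindent\textbf{Notations:} $\|\cdot\|$ is the Euclidean norm of a vector or a tensor, and $\|\cdot\|_F$, $\|\cdot\|_\op$ are the Frobenius and operator norms of a matrix. The vector $(\beta_{-j},\sigma)$ is $\beta$ with its $j$th entry replaced by $\sigma$. The matrix $\bR$ has rows $r_i$, and $I(\cdot\,;\cdot)$ is mutual information. Constants $C,c>0$ do not depend on $n,p$ and may change between occurrences.

\subsection{Prior Work}

\begin{itemize}
\item[(i)] \textbf{Low-complexity gradients:} Chatterjee and Dembo \cite{CD}, Eldan \cite{E18}, Austin \cite{Aus} and Augeri \cite{Aug} bound the NMF error by the size of the set of gradients of $H$. This theory was applied to linear regression in \cite{MS} and to GLMs in \cite{MQS}, which is the closest earlier work.

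\item[(ii)] \textbf{Quadratic Hamiltonians:} Write $F=\Tr(\A^2)$. Basak and Mukherjee \cite{BM} identified $F=o(p)$ as the mean-field condition for Ising and Potts models. Jain, Koehler and Risteski \cite{JKR} proved $\Delta_p=O(p^{2/3}F^{1/3})$ for Ising models, and Augeri \cite{Aug} improved this to $O(\sqrt{pF})$. Theorem \ref{thm:rate}(ii) is of smaller order whenever $F=o(p)$. For couplings $\pm O(1/d)$ on a $d$-regular graph, it gives $O(pd^{-1}\log d)$ in place of $O(pd^{-1/2})$. Eldan \cite{E20} obtained bounds in terms of Schatten norms and rank, which are in general not comparable with ours. Deb and Mukherjee \cite{DM} obtained $O(p/d)$ for ferromagnets on regular graphs under additional hypotheses.

\item[(iii)] \textbf{Log-concave posteriors:} Lacker, Mukherjee and Yeung \cite{LMY} bound the error by the mean squared Frobenius norm of the off-diagonal Hessian when $\mu$ is strongly log-concave. Their bound has no logarithm. Theorem \ref{thm:rate}(iii) shows that the logarithm is needed for general priors.

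\item[(iv)] \textbf{Proportional asymptotics:} For random designs with $n\propto p$, Qiu \cite{Qiu} studied the inaccuracy of NMF in linear regression, and S\'aenz and Sur \cite{SS} described posterior marginals in GLMs. We are not aware of an earlier necessary condition for general deterministic designs.
\end{itemize}

\subsection{Technical Contributions}

\begin{itemize}
\item[(i)] \textbf{Upper bound:} We decompose $\mu$ by conditioning on a noisy observation of $\beta$, following Eldan \cite{E20} and its information-theoretic form in \cite{EM}. The arguments of \cite{JKR,E20} discard the total correlation of the resulting components. We keep it, and use it to absorb all interactions of small operator norm (Lemma \ref{lem:hybrid}). Only $O(G_p)$ directions then have to be revealed accurately. A splitting into a low-rank part and a part of small norm was used for sampling in \cite{KLR}. The coordinatewise use of Pinsker's inequality goes back to Marton \cite{Mar}.

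\item[(ii)] \textbf{Converse:} Up to a linear term, $-H$ is the cumulant generating function of $\X^\top\xi$, where $\xi$ has i.i.d.\ entries with law $\lambda$. For non-Gaussian $\lambda$, the Darmois--Skitovich theorem \cite{KLRao} says that $\X^\top\xi$ has independent coordinates only if every $r_i$ vanishes. We prove an approximate, high-dimensional version of this statement. As in the classical proof of Cram\'er's theorem, the obstruction is a complex zero of the moment generating function.
\end{itemize}

\noindent\textbf{Organization:} Section \ref{sec:ex} gives examples and Section \ref{sec:disc} discusses what remains open. The theorems are proved in Section \ref{sec:proofs}, using four lemmas collected in Section \ref{sec:aux}.

\section{Examples}\label{sec:ex}

Assumption \ref{as:b} is in force in this section, and $b''(0)>0$.

\begin{itemize}
\item[(i)] \textbf{The setting of \cite{MQS}:} (H2) gives $W_p=o(p)$. By (H3), the set $\{\A\gamma:\gamma\in[-1,1]^p\}$ contains a $2p\eps$-net $\mathcal N$ of size $e^{o(p)}$. For a uniform sign vector $\sigma$, Khintchine's inequality and the sub-Gaussian maximal inequality give
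\[
\frac{\Tr(\A^2)}{\sqrt2\|\A\|_\op}\le\E\|\A\sigma\|_1=\E\max_\gamma\ip{\sigma}{\A\gamma}\le2p\eps+C\sqrt{p\log|\mathcal N|}.
\]
Hence $G_p=o(p)$.

\item[(ii)] \textbf{Large entries:} The design $\X=\mathbf I_p+\mathbf 1\mathbf 1^\top/p$ violates (H1) and (H2). It has $G_p=O(1)$, so $\Delta_p=O(\log p)$ for bounded priors.

\item[(iii)] \textbf{Gaussian designs:} Let the rows be i.i.d.\ $\mathcal N(0,\Sigma/n)$, with $\|\Sigma\|_\op\le C$ and $n\ge cp$. Then $\|\X\|_\op=O_P(1)$, $\E\|\X^\top\X-\Sigma\|_F^2\le Cp^2/n$ and $\max_i\|x_i\|^2=O_P((p+\log n)/n)$. Therefore
\[
G_p=O_P\big(\|\off(\Sigma)\|_F^2+p(p+\log n)/n\big),
\]
which turns \cite[Corollary 1(ii)]{MQS} into a rate. If $\Sigma=\mathbf I_p$ and $n\propto p$, then $\Tr(\A^2)$ is of order $p$, and NMF fails for all priors and responses covered by Theorem \ref{thm:iff}. This confirms the prediction discussed after \cite[Theorem 1]{MQS}.

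\item[(iv)] \textbf{Orthogonality is not enough:} Let $\X$ be block diagonal with blocks $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Then $\A=0$ and $W_p=p$. NMF is exact for linear regression, but it fails for logistic regression with the uniform prior on $[-1,1]$. With a prior on $\{\pm1\}$, the logistic posterior is exactly a product measure, because $\{|\beta_1+\beta_2|,|\beta_1-\beta_2|\}=\{0,2\}$. So the hypothesis on the support in Theorem \ref{thm:iff} cannot be dropped.
\end{itemize}

\section{Discussion}\label{sec:disc}

\begin{itemize}
\item[(i)] \textbf{Remaining hypotheses:} Outside the linear model we keep the normalization in Assumption \ref{as:X}. For Poisson regression we prove sufficiency only, without a rate. For unbounded priors we do not know the optimal rate.
\item[(ii)] \textbf{Optimality:} Theorem \ref{thm:rate} is optimal among bounds depending on $p$ and $G_p$, in the range $1\le G_p\le cp$. We do not claim that it gives the order of $\Delta_p$ for each individual design.
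\item[(iii)] \textbf{Other likelihoods:} Proposition \ref{prop:upper} uses neither convexity nor the canonical link. It applies to any log-likelihood with bounded second and third derivatives in the linear predictor.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Comparing a measure with the product of its marginals}\label{sec:prelim}

For a measure $\nu$ on $[-1,1]^p$ with marginals $\nu_j$, let $\bar\nu=\prod_j\nu_j$. The total correlation of $\nu$ is $\KL(\nu\|\bar\nu)$.

In this subsection $\mu$ is any probability measure on $[-1,1]^p$ with $\KL(\mu\|\pi_p)<\infty$, and $H$ is any smooth enough function. Let $\beta\sim\mu$, and let $Y$ be a random variable with $I(\beta;Y)<\infty$. Let $\nu$ be the conditional law of $\beta$ given $Y$, let $m=\E[\beta|Y]$, and let $\sT=\E\,\KL(\nu\|\bar\nu)$. We have $\KL(\mu\|\pi_p)=\E\,\KL(\nu\|\pi_p)-I(\beta;Y)$ and $\KL(\nu\|\pi_p)=\KL(\nu\|\bar\nu)+\KL(\bar\nu\|\pi_p)$. Hence $\sT<\infty$ and
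\begin{equation}\label{eq:decomp}
\E_\mu H-\KL(\mu\|\pi_p)=\E\,\mathcal F(\bar\nu)+\mathcal E(Y),\qquad
\mathcal E(Y):=I(\beta;Y)+\E[\E_\nu H-\E_{\bar\nu}H]-\sT .
\end{equation}
When $\mu$ is the posterior, the left side is $\log\mathcal Z_p$, and so $\Delta_p\le\mathcal E(Y)$.

Given $Y$, draw $\beta'\sim\bar\nu$ and i.i.d.\ uniform variables $U_1,\dots,U_p$ on $[0,1]$, independently of each other and of $\beta$. For $s\in[0,1]$, let $\beta^s_j=\beta_j$ if $U_j\le s$, and $\beta^s_j=\beta_j'$ otherwise.

\begin{lemma}\label{lem:hybrid}
Let $H$ be $C^1$, and let $g_1,\dots,g_p$ be continuous functions on $[-1,1]$, which may depend on $Y$. Put $\Gamma=\sum_j\Gamma_j$, where $\Gamma_j(\gamma)=\sup_{|\sigma|\le1}|\partial_jH(\gamma_{-j},\sigma)-g_j(\sigma)|^2$. Then
\[
\mathcal E(Y)\le I(\beta;Y)-\frac{\sT}2+\int_0^1\E\,\Gamma(\beta^s)\,ds .
\]
\end{lemma}

\begin{proof}
Condition on $Y$. Subtracting $\sum_j\int_0^{\gamma_j}g_j$ from $H(\gamma)$ does not change $\E_\nu H-\E_{\bar\nu}H$, so we may take $g_j=0$. Switching coordinates in increasing order of $U_j$ gives
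\[
H(\beta)-H(\beta')=\sum_j\big[H(\beta^{U_j}_{-j},\beta_j)-H(\beta^{U_j}_{-j},\beta'_j)\big].
\]
Given $U$ and $\beta^{U_j}_{-j}$, the variable $\beta_j'$ has law $\nu_j$. The variable $\beta_j$ has its conditional law $\hat\nu_j$ given $(\beta_k:U_k<U_j)$. The oscillation of $H(\beta^{U_j}_{-j},\cdot)$ is at most $2\Gamma_j^{1/2}$. By Pinsker's inequality, the conditional expectation of the $j$th term is at most
\[
\big(2\,\Gamma_j(\beta^{U_j})\,\KL(\hat\nu_j\|\nu_j)\big)^{1/2}\le\Gamma_j(\beta^{U_j})+\tfrac12\KL(\hat\nu_j\|\nu_j).
\]
For each ordering, the chain rule gives $\sum_j\E\,\KL(\hat\nu_j\|\nu_j)=\KL(\nu\|\bar\nu)$. Since $\Gamma_j$ does not depend on the $j$th coordinate, $\E\,\Gamma_j(\beta^{U_j})=\int_0^1\E\,\Gamma_j(\beta^s)\,ds$.
\end{proof}

We estimate $\E\,\Gamma(\beta^s)$ by a Doob decomposition. Let $\delta_j$ be the total variation distance between $\nu_j$ and the law of $\beta_j$ given $(Y,\beta_{<j})$. By Pinsker's inequality and the chain rule, $\E\sum_j\delta_j^2\le\sT/2$. For a bounded function $u$, possibly depending on $Y$, write
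\begin{equation}\label{eq:doob}
u(\beta_j^s)-\nu_j(u)=d^s_j[u]+s\,\zeta_j[u],\qquad \zeta_j[u]:=\E[u(\beta_j)\,|\,Y,\beta_{<j}]-\nu_j(u).
\end{equation}
Then $|\zeta_j[u]|\le\mathrm{osc}(u)\,\delta_j$. The $d_j^s[u]$ are martingale differences for the filtration generated by $Y$ and $(\beta_k,\beta'_k,U_k)_{k\le j}$, and each has conditional range at most $\mathrm{osc}(u)$. Taking $u(\sigma)=\sigma$ gives
\begin{equation}\label{eq:doob2}
\beta^s-m=d^s+s\zeta,\qquad\E\|\zeta\|^2\le2\sT,\qquad\E\|\mathbf Md^s\|^2\le\E\|\mathbf M\|_F^2
\end{equation}
for every $Y$-measurable matrix $\mathbf M$. Note that $\beta^1=\beta$, so $\zeta=\beta-m-d^1$.

\subsection{Proof of Theorem \ref{thm:rate}}

\begin{proof}[Proof of part (ii)]
Let $F=\Tr(\A^2)$, which we may assume positive. Additive terms in $H$ do not affect $\mathcal E(Y)$, so we can take $\Gamma(\gamma)=\|\A(\gamma-m)\|^2$. Let $\omega_1,\dots,\omega_k$ be the eigenvalues of $\A$ of modulus larger than $1/4$. Let $\bP$ be the projection onto the corresponding orthonormal eigenvectors $w_1,\dots,w_k$. Then $k\le16F$.

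Let $Y_l=\omega_l\ip{w_l}{\beta}+Z_l$, with independent standard Gaussian $Z_l$. The variances $v_l$ of $\ip{w_l}{\beta}$ sum to at most $p$. Using $1+\omega^2v\le(1+\omega^2)(1+v)$ and concavity,
\[
I(\beta;Y)\le\tfrac12\sum_l\log(1+\omega_l^2v_l)\le\tfrac F2+\tfrac k2\log(1+p/k)\le\tfrac F2+8\Psi(F).
\]
The conditional mean minimizes mean squared error, so $\E\|\A\bP(\beta-m)\|^2\le k$. Thus $\E\|\A\bP\zeta\|^2\le2k+2F$, and \eqref{eq:doob2} gives
\[
\E\,\Gamma(\beta^s)\le2F+2\E\|\A\bP\zeta\|^2+\tfrac2{16}\E\|\zeta\|^2\le70F+\sT/4 .
\]
By Lemma \ref{lem:hybrid}, $\Delta_p\le80\Psi(F)$.
\end{proof}

Part (i) follows from part (ii) when $\lambda$ is Gaussian. Otherwise it follows from the next proposition with $b_i(z)=b(z)-y_iz$. The hypothesis of the proposition holds because $b'''$ is bounded, by Lemma \ref{lem:b}.

\begin{proposition}\label{prop:upper}
Suppose Assumption \ref{as:X} holds. Let $H(\beta)=-\sum_ib_i(\ip{x_i}{\beta})$, where the $b_i$ are $C^2$ functions with
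\[
|b_i''(0)|\le L,\qquad|b_i''(z)-b_i''(0)|\le L\min(|z|,1).
\]
Put $\A=\off(\X^\top\diag(b_i''(0))\X)$ and $G=\Tr(\A^2)+W_p$. For every $\mu$ as in Section \ref{sec:prelim}, there is $Y$ with $\mathcal E(Y)\le C\Psi(G)$, where $C$ depends only on $K$ and $L$.
\end{proposition}

\begin{proof}
If $G=0$, then $H$ is additive and a constant $Y$ works. Otherwise set $\rho^2=G/p$ and $\ell=\log(e+\rho^{-2})$. Then $\Psi(G)=G\ell$ and $e^{-\ell}\le\rho^2$. We will choose $\eps\in(0,1)$ depending on $K,L$, and $T\ge1$ depending on $\eps$. Constants $C$ depend only on $K,L$, while $C_\eps$ may also depend on $\eps$.

For constant $Y$, Taylor expansion at $m$ gives $\mathcal E(Y)\le2LKp$. This suffices if $T\rho^2\ell>1$. So assume that $\tau:=(T\rho^2\ell)^{-1/2}\ge1$; in particular $\rho\le1$ and $\tau\rho\le1$. Let $S_0$ index the $\min(n,p)$ longest vectors $r_i$, so that $\|r_i\|\le\rho$ for $i\notin S_0$. Define
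\[
\phi_i(z)=b_i'(z)-b_i'(0)-b_i''(0)z,\qquad\Phi(\gamma)=(\phi_i(\ip{x_i}{\gamma}))_{i\le n}.
\]
Then $|\phi_i'(z)|\le L\min(|z|,1)$, and $\|\Phi\|\le C\sqrt p$ on the cube.

\medskip\noindent\emph{Step 1: the choice of $Y$.}
Let $Y_1=\beta+\tau Z$, with $Z\sim\mathcal N(0,\mathbf I_p)$ independent of $\beta$, and let $m^\circ=\E[\beta|Y_1]$. Define
\[
S=S_0\cup\{i:|a_i|+|\ip{r_i}{m^\circ}|>\eps\},
\]
and let $\bR_S$ be $\bR$ with the rows outside $S$ set to zero. By Lemma \ref{lem:rows}, $\|\bR\|_\op\le C$ and $\sum_ia_i^2\le Kp$. Hence $|S|\le C_\eps p$ and $\|\bR_S\|_F^2\le C_\eps G$.

Let $\bP$ project onto the eigenvectors of $\A^2+\bR_S^\top\bR_S$ with eigenvalue larger than $\eps^2$, and let $\bP^\perp=\mathbf I-\bP$. The rank $k$ of $\bP$ is at most $C_\eps G$, and
\[
\|\A\bP^\perp\|_\op\le\eps,\qquad\|\bR_S\bP^\perp\|_\op\le\eps .
\]
The vector $(\bP\beta,\bP\bR_S^\top\Phi(\beta))$ lies in a ball of radius $C\sqrt p$ in a space of dimension $2k$. Let $Y_2$ be its nearest point in a $\sqrt G$-net of that ball with at most $(1+C/\rho)^{2k}$ points. For $Y=(Y_1,Y_2)$,
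\begin{equation}\label{eq:info}
I(\beta;Y)\le\frac p{2\tau^2}+2\,\E k\,\log(1+C/\rho)\le C_\eps G\ell .
\end{equation}

\noindent\emph{Step 2: a pointwise bound on $\Gamma$.}
For $\gamma\in[-1,1]^p$, put $\eta_i=\ip{r_i}{m}$ and $z_i=\ip{r_i}{\gamma-m}$, and
\[
\kappa_i^\circ=\min(1,|a_i|+|\eta_i|),\qquad\kappa_i=\min(1,|a_i|+|\eta_i|+|z_i|).
\]
Then $\sum_i\kappa_i^2\le Cp$, so Lemma \ref{lem:rows} gives
\begin{equation}\label{eq:kappa}
\sum_i\kappa_i^2\|r_i\|^2\le CG.
\end{equation}
Define $V_i(\sigma)=\phi_i(\eta_i+a_i\sigma)$, $V(\gamma)=(V_i(\gamma_{j(i)}))_{i\le n}$ and $\bar V=\E_\nu V$.

Up to a function of $\sigma$ alone, $-\partial_jH(\gamma_{-j},\sigma)$ equals $(\A\gamma)_j+\sum_ix_{ij}\phi_i(\ip{x_i}{(\gamma_{-j},\sigma)})$. The argument of $\phi_i$ here is $\eta_i+a_i\sigma+z_i$ if $j=j(i)$. Otherwise it is $\ip{x_i}{\gamma}+r_{ij}(\sigma-\gamma_j)$, and $|r_{ij}|\le|a_i|$. On the interval $|z|\le3(|a_i|+|\eta_i|+|z_i|)$, which contains all these points, $\phi_i$ is $3L\kappa_i$-Lipschitz. Therefore
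\[
\phi_i(\ip{x_i}{(\gamma_{-j},\sigma)})=
\begin{cases}V_i(\sigma)+O(\kappa_i|z_i|),&j=j(i),\\ \Phi_i(\gamma)+O(\kappa_i|r_{ij}|),&j\ne j(i),\end{cases}
\qquad\Phi_i(\gamma)=V_i(\gamma_{j(i)})+O(\kappa_i|z_i|).
\]
By Cauchy--Schwarz,
\[
\sum_j\Big(\sum_{i:j(i)=j}|a_i|\kappa_i|z_i|\Big)^2\le K\sum_i\kappa_i^2z_i^2,\qquad
\sum_j\Big(\sum_ir_{ij}^2\kappa_i\Big)^2\le K\sum_i\kappa_i^2\|r_i\|^2 .
\]
Let $-g_j(\sigma)$ be the sum of $(\A m+\bR^\top\bar V)_j$, $\sum_{i:j(i)=j}a_iV_i(\sigma)$, and the function of $\sigma$ omitted above. This choice depends only on $Y$, and we obtain
\begin{equation}\label{eq:Gamma}
\Gamma(\gamma)\le C\Big(\|\A(\gamma-m)\|^2+\sum_i\kappa_i^2z_i^2+\|\bR^\top(V(\gamma)-\bar V)\|^2+G\Big).
\end{equation}
From now on, $z_i$ and $\kappa_i$ are evaluated at $\gamma=\beta^s$.

\medskip\noindent\emph{Step 3: tails.}
We have $\beta-m^\circ=\tau(\E[Z|Y_1]-Z)$. By Cauchy--Schwarz and Jensen, $\E e^{\ip{r}{\beta-m^\circ}}\le e^{2\tau^2\|r\|^2}$ for all $r\in\R^p$. The same bound holds for $m-m^\circ=\E[\beta-m^\circ|Y]$. Given $(Y,\beta)$, the vector $\beta^s-m-s(\beta-m)$ has independent centered coordinates bounded by $2$. Since $\tau\ge1$, both $\ip{r_i}{m-m^\circ}$ and $z_i$ are sub-Gaussian with variance proxy $C\tau^2\|r_i\|^2$.

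For $i\notin S_0$ this proxy is at most $C/(T\ell)$. We choose $T$ so large that, for all such $i$, the event
\[
B_i=\{|\ip{r_i}{m-m^\circ}|+|z_i|>\eps\}
\]
has probability at most $4e^{-4\ell}\le4\rho^8$. By Cauchy--Schwarz,
\begin{equation}\label{eq:tail}
\sum_{i\notin S_0}\E\big[(a_i^2+z_i^2)\mathbf 1_{B_i}\big]\le C\rho^4\sum_i(a_i^2+\tau^2\|r_i\|^2)\le Cp\rho^2=CG .
\end{equation}
If $i\notin S$ and $B_i$ does not occur, then $\kappa_i^\circ\le\kappa_i\le2\eps$.

\medskip\noindent\emph{Step 4: the first two terms of \eqref{eq:Gamma}.}
The vector $\bP\beta$ is within $\sqrt G$ of a $Y$-measurable point, so $\E\|\bP(\beta-m)\|^2\le G$. Hence $\E\|\bP\zeta\|^2\le2G+2\E k\le C_\eps G$. For $\mathbf M\in\{\A,\bR_S\}$, write $\beta^s-m=d^s+s\bP\zeta+s\bP^\perp\zeta$. Then \eqref{eq:doob2} gives
\begin{equation}\label{eq:quad}
\E\|\mathbf M(\beta^s-m)\|^2\le C_\eps G+6\eps^2\sT .
\end{equation}
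This controls the first term, and the rows $i\in S$ of the second. For $i\notin S$,
\[
\kappa_i^2z_i^2\le z_i^2\mathbf 1_{B_i}+8\eps^2\ip{r_i}{\zeta}^2+2\kappa_i^2\ip{r_i}{d^s}^2 .
\]
After summing and taking expectations, the first two terms contribute at most $CG+C\eps^2\sT$. For the third, we use
\[
\kappa_i^2\ip{r_i}{d^s}^2\le4\ell\kappa_i^2\|r_i\|^2+\ip{r_i}{d^s}^2\mathbf 1\{\ip{r_i}{d^s}^2>4\ell\|r_i\|^2\}.
\]
By the Azuma--Hoeffding inequality, the last term has mean at most $C\|r_i\|^2e^{-\ell}\le C\|r_i\|^2\rho^2$. Together with \eqref{eq:kappa}, this yields
\begin{equation}\label{eq:second}
\E\sum_i\kappa_i^2z_i^2\le C_\eps G\ell+C\eps^2\sT .
\end{equation}

\noindent\emph{Step 5: the third term of \eqref{eq:Gamma}.}
Apply \eqref{eq:doob} to each $V_i$, to get $V(\beta^s)-\bar V=\tilde d^s+s\tilde\zeta$. Since $\mathrm{osc}(V_i)\le2L\kappa_i^\circ|a_i|$,
\[
|\tilde d^s_i|\le C\kappa_i^\circ|a_i|,\qquad|\tilde\zeta_i|\le C\kappa_i^\circ|a_i|\delta_{j(i)} .
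\]
The vectors $\sum_{i:j(i)=j}\tilde d_i^sr_i$ are martingale differences in $j$. Therefore
\[
\E\|\bR^\top\tilde d^s\|^2\le C\,\E\sum_j\Big(\sum_{i:j(i)=j}\kappa_i^\circ|a_i|\|r_i\|\Big)^2\le C\,\E\sum_i(\kappa_i^\circ)^2\|r_i\|^2\le CG,
\]
and the same bound holds with $\bR_S$ in place of $\bR$. Next, split
\[
\bR^\top\tilde\zeta=(\bR-\bR_S)^\top\tilde\zeta+\bP^\perp\bR_S^\top\tilde\zeta+\bP\bR_S^\top\tilde\zeta .
\]
The squared norms of the first two pieces are bounded by
\[
C\sum_{i\notin S}a_i^2\big(\eps^2\delta_{j(i)}^2+\mathbf 1_{B_i}\big)\qquad\text{and}\qquad C\eps^2\sum_ia_i^2\delta_{j(i)}^2 .
\]
By \eqref{eq:tail} and $\sum_{i:j(i)=j}a_i^2\le K$, both have mean at most $CG+C\eps^2\sT$.

For the third piece, use $\tilde\zeta=V(\beta)-\bar V-\tilde d^1$. The vector $\bP\bR_S^\top\Phi(\beta)$ is within $\sqrt G$ of a $Y$-measurable point. By Step 2, it is also within $C\|\bR_S(\beta-m)\|$ of $\bP\bR_S^\top V(\beta)$. The conditional mean of the latter is $\bP\bR_S^\top\bar V$. So by \eqref{eq:quad} with $s=1$,
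\[
\E\|\bP\bR_S^\top(V(\beta)-\bar V)\|^2\le2G+C\,\E\|\bR_S(\beta-m)\|^2\le C_\eps G+C\eps^2\sT .
\]

Combining these estimates with \eqref{eq:Gamma}, \eqref{eq:quad} and \eqref{eq:second} gives $\E\,\Gamma(\beta^s)\le C_\eps G\ell+C\eps^2\sT$ for all $s$. Choose $\eps$ with $C\eps^2\le1/2$. Lemma \ref{lem:hybrid} and \eqref{eq:info} finish the proof.
\end{proof}

\begin{proof}[Proof of part (iii)]
Let $\mathbf J$ be block diagonal with $k$ blocks $\mathbf 1_q\mathbf 1_q^\top/q$, and let $\X_0=(\mathbf I-\mathbf J)/\sqrt{b''(0)}$. Form $\X$ by stacking $N$ copies of each of $\pm\X_0/\sqrt{2N}$, and take $y$ constant. Then $\X^\top y=0$ and $\Tr(\A^2)=k(1-1/q)$. As $N\to\infty$, we have $W_p\to0$ and $H(\beta)\to\frac12\beta^\top\mathbf J\beta-\frac p2$ uniformly on $\{\pm1\}^p$.

The limit consists of $k$ independent critical Curie--Weiss models, and the NMF error is additive over them. Consider one block, with Hamiltonian $(\sum_j\beta_j)^2/(2q)$. Since $\log\cosh t\ge t^2/2-t^4/12$, its partition function is
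\[
\frac1{\sqrt{2\pi}}\int\cosh(t/\sqrt q)^qe^{-t^2/2}dt\ge\frac1{\sqrt{2\pi}}\int e^{-t^4/(12q)}dt\ge0.7\,q^{1/4}.
\]
A product measure with means $m_j$ has energy at most $\frac12+\frac12\sum_jm_j^2$ and relative entropy at least $\frac12\sum_jm_j^2$. So each block has error at least $\frac14\log q-0.9$. Now take $N$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}

\begin{proof}[Proof of part (i)]
Fix $B\ge1$, and partition $\R^p$ into the cells $2Bz+[-B,B)^p$, $z\in\mathbb Z^p$. A cell meeting $\{\|\beta\|^2\le vp\}$ has $\|z\|^2\le vp/B^2$. The number of such cells is at most
\[
e^{vp/B}\Big(\sum_{l\in\mathbb Z}e^{-Bl^2}\Big)^p\le e^{p\eps_B},\qquad\eps_B:=v/B+4e^{-B}.
\]
So one of them, say $\mathcal C$, has $\mu(\mathcal C)\ge e^{-p\eps_B-o(p)}$. Its center $u$ satisfies $\|u\|^2\le4vp$.

In the variable $(\beta-u)/B$, the measure $\mu(\cdot|\mathcal C)$ has a product prior on the cube and a Hamiltonian as in Proposition \ref{prop:upper}. The design is $B\X$ and the off-diagonal matrix is $B^2\A_u$. Lemma \ref{lem:rows} gives $\Tr(\A_u^2)\le CG_p$. By Proposition \ref{prop:upper}, or by Theorem \ref{thm:rate}(ii) if $\lambda$ is Gaussian, there is a product measure $Q$ with $\KL(Q\|\mu(\cdot|\mathcal C))=o(p)$. Then $\KL(Q\|\mu)\le p\eps_B+o(p)$. Let $B\to\infty$.
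\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\chi(z)=e^z-1-z$, so that $H(\beta)=\ip{h}{\beta}-\sum_i\chi(\ip{x_i}{\beta})$. Jensen's inequality and Hoeffding's lemma give $\log\mathcal Z_p\ge\E_{\pi_p}H\ge-Cp$.

For $M\ge2$, define $\chi_M$ by $\chi_M(0)=\chi_M'(0)=0$ and $\chi_M''(z)=e^{\min(z,M)}$. Then $\chi-\chi_M$ is convex and $0\le\chi-\chi_M\le e^z\mathbf 1(z>M)$. Let $H_M$ and $\mathcal F_M$ be defined with $\chi_M$ in place of $\chi$. The constants $C$ below do not depend on $M$.

Apply Proposition \ref{prop:upper} and \eqref{eq:decomp} to $H_M$ and the true posterior $\mu$, and apply Jensen's inequality to $\chi-\chi_M$ under $\nu$. This produces a product measure $Q$, with mean $m$ and $\theta=\X m$, such that
\[
\mathcal F_M(Q)-\sum_i(\chi-\chi_M)(\theta_i)\ge\log\mathcal Z_p-o(p).
\]
Since $\mathcal F_M(Q)\le\ip hm-\sum_i\chi_M(\theta_i)$, we get $\sum_i\chi(\theta_i)\le Cp$ for large $p$.

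We now shrink $Q$ towards the prior. For $s\le1/2$, let $Q^s=\prod_j((1-s)Q_j+s\pi)$, which has mean $(1-s)m$. Put $N(\beta)=\sum_i\chi_M(\ip{x_i}{\beta})$. By Hoeffding's lemma,
\[
\sum_j\E_{Q^s}\sup_{|\sigma|\le1}\partial_j^2N(\beta_{-j},\sigma)\le C\sum_i\|x_i\|^2e^{(1-s)\theta_i}\le C\sum_i\|x_i\|^2(1+\chi(\theta_i))\le Cp .
\]
Let $D=\sum_jm_j\E_{Q^s}\partial_jN(\beta_{-j},0)$. Taylor expansion in each coordinate at $0$ gives
\[
\tfrac d{ds}\E_{Q^s}N=-D+O(p),\qquad0\le\E_{Q^s}\ip{\nabla N(\beta)}{\beta}=(1-s)D+O(p).
\]
Thus $\frac d{ds}\E_{Q^s}N\le Cp$. By \eqref{eq:y} and convexity of relative entropy, $\mathcal F_M(Q^s)\ge\mathcal F_M(Q)-Csp$.

It remains to bound $t_i=\E_{Q^s}[e^{\ip{x_i}{\beta}}\mathbf 1(\ip{x_i}{\beta}>M)]$. If $(1-s)\theta_i>M/2$, then $t_i\le Ce^{(1-s)\theta_i}\le Ce^{-sM/2}\chi(\theta_i)$. Otherwise, put $\xi=\ip{x_i}{\beta}-(1-s)\theta_i$. On the event in question, $\xi>M/2\ge1$ and $\ip{x_i}{\beta}\le2\xi$. So $t_i\le e^{-M/2}\E[\xi^2e^{3\xi}]\le Ce^{-M/2}\|x_i\|^2$. Hence
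\[
\Delta_p\le\log\mathcal Z_p-\mathcal F_M(Q^s)+\sum_it_i\le o(p)+Cp\,(s+e^{-sM/2}).
\]
Let $p\to\infty$, then $M\to\infty$, and then $s\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}

We first prove the converse for bounded priors, allowing an offset. Let $\bar b(z)=b(z)-b'(0)z$.

\begin{proposition}\label{prop:lower}
Suppose Assumptions \ref{as:b} and \ref{as:X} hold, and let $\pi$ have infinite support in $[-1,1]$. Let
\[
H(\beta)=\ip h\beta-\sum_i\bar b(w_i+\ip{x_i}{\beta}),\qquad\|h\|^2+\|w\|^2=O(p),
\]
and let $\mathbf N(\beta)=\off(\nabla^2H(\beta))$. If $\Delta_p=o(p)$, or if $\sup_{\beta\in[-1,1]^p}\|\mathbf N(\beta)\|_F^2=o(p)$, then $G_p=o(p)$.
\end{proposition}

\begin{proof}
Call a sequence of product measures $Q$ on $[-1,1]^p$ \emph{spread} if, for every $M\ge1$, all but $Cp/M^2$ of the marginals satisfy $Q_j\ge e^{-2M}\pi$. Steps 1--3 show that $\Delta_p=o(p)$ implies
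\begin{equation}\label{eq:hess}
\E_Q\|\mathbf N\|_F^2=o(p)\qquad\text{for some spread }Q.
\end{equation}
Under the second hypothesis, \eqref{eq:hess} holds with $Q=\pi^{\otimes p}$. We write $\E_j$ for integration of the $j$th coordinate against $Q_j$.

\medskip\noindent\emph{Step 1: the optimizer.}
By compactness and lower semicontinuity, some product measure $Q$ attains $\Delta_p$. Optimality in each coordinate gives $dQ_j/d\pi\propto e^{H_j}$, where $H_j(\sigma)=\E_QH(\beta_{-j},\sigma)$. We have $\|\nabla H\|^2\le Cp$ and $|\partial_j^2H|\le C$ on the cube. Thus $\sum_j\sup|H_j'|^2\le Cp$, and $Q$ is spread.

Put $f=H-\sum_jH_j(\beta_j)$. Then $\Delta_p=\log\E_Qe^f-\E_Qf$, so for every probability measure $\nu$,
\begin{equation}\label{eq:DV}
\Delta_p\ge\E_\nu f-\E_Qf-\KL(\nu\|Q).
\end{equation}
For $\beta,\sigma\in[-1,1]^p$, the matrix with entries $\partial_j\partial_kH(\beta_{-k},\sigma_k)$ equals $\nabla^2H(\beta)+\X^\top\mathbf E$, where $|E_{ik}|\le Cx_{ik}^2$. The absolute row and column sums of $\mathbf E$ are bounded. So this matrix and its off-diagonal part have bounded operator norm. The off-diagonal part is the transposed Jacobian of $\beta\mapsto(\partial_kf(\beta_{-k},\sigma_k))_k$. Consequently,
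\begin{equation}\label{eq:lip}
\sum_k\sup_\sigma|\partial_kf(\beta_{-k},\sigma)-\partial_kf(\gamma_{-k},\sigma)|^2\le C\|\beta-\gamma\|^2,\qquad
\max_j\sum_k\sup_\sigma|\partial_k\partial_jf(\beta_{-k},\sigma)|^2\le C .
\end{equation}

\noindent\emph{Step 2: a test measure.}
Let $\psi_j=f-\E_jf$ and $\varsigma_j=\mathrm{sgn}\,\psi_j-\E_j\,\mathrm{sgn}\,\psi_j$, and fix $t\in(0,1/2)$. Draw $\beta\sim Q$. Given $\beta$, draw independent $\tilde\beta_j$ with density $1+t\varsigma_j(\beta_{-j},\cdot)$ with respect to $Q_j$. With independent uniform $U_j$, let $\gamma^s_j=\tilde\beta_j$ if $U_j\le s$, and $\gamma_j^s=\beta_j$ otherwise.

Each tilt has relative entropy at most $t^2$, and without the tilts $\gamma^s$ would have law $Q$. By data processing, the law of $\gamma^\eps$ has relative entropy at most $\eps t^2p$ with respect to $Q$. Switching coordinates one at a time gives
\[
\E f(\gamma^\eps)-\E f(\beta)=\int_0^\eps\sum_j\E\big[f(\gamma^s_{-j},\tilde\beta_j)-f(\gamma^s_{-j},\beta_j)\big]ds .
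\]
By \eqref{eq:lip}, replacing $\gamma^s_{-j}$ by $\beta_{-j}$ changes the sum by at most $C\sqrt p\,\E\|\gamma^s-\beta\|\le Cp\sqrt s$. After this replacement, the $j$th term equals $t\E_Q[\varsigma_j\psi_j]=t\E_Q|\psi_j|$. So \eqref{eq:DV} yields
\[
\Delta_p\ge\eps t\sum_j\E_Q|\psi_j|-\eps t^2p-C\eps^{3/2}p .
\]
Take $\eps=t^4$, let $p\to\infty$, and then let $t\to0$. We obtain $\sum_j\E_Q|\psi_j|=o(p)$.

\medskip\noindent\emph{Step 3: derivatives.}
Let $F_j=\partial_jf$, so that $\E_QF_j=0$. By the second bound in \eqref{eq:lip}, the Efron--Stein inequality gives $\E_QF_j^2\le C$. Applied to $F_j^2$, it gives $\mathrm{Var}_Q(F_j^2)\le C\,\E_QF_j^2$. Hence $\E_QF_j^4\le C$.

By Lemma \ref{lem:b}, the functions $f(\beta_{-j},\cdot)$ satisfy the hypothesis of Lemma \ref{lem:support}. If $Q_j\ge e^{-2M}\pi$, that lemma gives $\E_Q|F_j|\le\eps+C_\eps e^{2M}\E_Q|\psi_j|$. The remaining coordinates contribute at most $Cp/M^2$ in total. So $\sum_j\E_Q|F_j|=o(p)$, and H\"older's inequality gives $\E_Q\|\nabla f\|^2=o(p)$.

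We now apply Lemma \ref{lem:boot}. For $\alpha\in\R^n$ and $r\ge1$, Assumption \ref{as:X} implies
\[
\Big\|\sum_i\alpha_ix_i^{\otimes r}\Big\|^2\le K\sum_i\alpha_i^2\|x_i\|^{2r-2}\le K^r\|\alpha\|^2 .
\]
Together with Lemma \ref{lem:b}, this shows that $F=\nabla f$, and $F=\nabla^q\mathbf N$ for each fixed $q\ge0$, satisfy
\[
\|\partial_k^rF\|\le C^rr!\quad(r\ge1),\qquad\|\partial_k\partial_lF\|^2\le C\sum_ix_{ik}^2x_{il}^2\quad(k\ne l),
\]
with $C$ depending on $q$. The last bound sums over $k,l$ to at most $C\sum_i\|x_i\|^4\le Cp$. Lemma \ref{lem:boot} with $F=\nabla f$ gives $\E_Q\|\nabla^2f\|_F^2=o(p)$. This proves \eqref{eq:hess}.

\medskip\noindent\emph{Step 4: choosing one point and one row.}
Starting from \eqref{eq:hess}, repeated use of Lemma \ref{lem:boot} gives $\E_Q\|\nabla^q\mathbf N\|^2=o(p)$ for every $q$. By averaging $\sum_q2^{-q}\min(1,\|\nabla^q\mathbf N\|^2/p)$, we find points $\beta=\beta^{(p)}$ in the cube with
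\begin{equation}\label{eq:point}
\|\nabla^q\mathbf N(\beta)\|^2=o(p)\qquad\text{for every }q\ge0.
\end{equation}
Let $\theta=w+\X\beta$, so that $\|\theta\|^2=O(p)$. If $\lambda$ is Gaussian, then $\mathbf N=-\A$ and we are done. Otherwise, Lemma \ref{lem:rows} gives $\|\mathbf N(\beta)+\A\|_F^2\le CW_p$, and it suffices to prove $W_p=o(p)$.

Suppose that $W_p\ge\delta p$ along a subsequence. Then at least $\delta p/(2K)$ rows have $\|r_i\|^2\ge\delta/2$. For $J\subseteq[p]$, write $x_i=u_i+u_i'$, with $u_i$ supported on $J$ and $u_i'$ on its complement. If $J$ is uniformly random, each of these rows satisfies
\[
\E\|u_i\|^2\|u_i'\|^2=\tfrac14\sum_{j\ne k}x_{ij}^2x_{ik}^2\ge\tfrac14\|x_i\|^2\|r_i\|^2\ge\delta^2/16 .
\]
Recall that $\|x_i\|^2\le K$ and $\|\theta\|^2=O(p)$. We can therefore fix $J$ and $c>0$ so that at least $cp$ rows satisfy
\begin{equation}\label{eq:good}
\|u_i\|^2\ge c,\qquad\|u_i'\|^2\ge c,\qquad|\theta_i|\le1/c .
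\end{equation}
The supports of $u_i$ and $u_i'$ are disjoint. So for $k,l\ge1$, the directional derivative $\partial_{u_i}^k\partial_{u_i'}^lH(\beta)$ is the contraction of $\nabla^{k+l-2}\mathbf N(\beta)$ with $k$ copies of $u_i$ and $l$ copies of $u_i'$. The matrix with rows $u_i$ has operator norm at most $\sqrt K$. Hence
\[
\sum_i|\partial_{u_i}^k\partial_{u_i'}^lH(\beta)|^2\le K^{k+l}\|\nabla^{k+l-2}\mathbf N(\beta)\|^2=o(p).
\]
Averaging as for \eqref{eq:point}, we find a row $i_0=i_0(p)$ satisfying \eqref{eq:good} such that, with $u=u_{i_0}$ and $u'=u'_{i_0}$,
\begin{equation}\label{eq:mixed}
\partial_u^k\partial_{u'}^lH(\beta)\to0\qquad\text{for all }k,l\ge1 .
\end{equation}

\noindent\emph{Step 5: zeros.}
Let $\Lambda(z)=\int e^{zy}d\lambda(y)$, $\alpha=\X u$ and $\alpha'=\X u'$. Then $\|\alpha\|,\|\alpha'\|\le K$, while $\alpha_{i_0}=\|u\|^2$ and $\alpha'_{i_0}=\|u'\|^2$ lie in $[c,K]$. Consider the entire functions on $\mathbb C^2$
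\[
\Theta_p(s,t)=\prod_{i=1}^n\frac{\Lambda(\theta_i+s\alpha_i+t\alpha_i')}{\Lambda(\theta_i)}\,e^{-b'(\theta_i)(s\alpha_i+t\alpha_i')} .
\]
By Lemma \ref{lem:b}, $|\Theta_p(s,t)|\le e^{C(|s|^2+|t|^2)}$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $\Theta$ with $\Theta(0,0)=1$. We may also assume that $(\theta_{i_0},\alpha_{i_0},\alpha'_{i_0})\to(\theta_*,\alpha_*,\alpha_*')$, where $\alpha_*,\alpha_*'>0$.

The mixed derivatives of $\log\Theta_p$ at the origin are the negatives of those in \eqref{eq:mixed}. So all mixed derivatives of $\log\Theta$ vanish there. Thus $\Theta(s,t)=\Theta(s,0)\Theta(0,t)$ near the origin, and hence on $\mathbb C^2$.

Since $\lambda$ is not Gaussian, Lemma \ref{lem:b} provides $z_0$ with $\Lambda(z_0)=0$. The factor $i_0$ of $\Theta_p$ then forces $\Theta$ to vanish on the complex line $\theta_*+s\alpha_*+t\alpha_*'=z_0$. Each of $s$ and $t$ parametrizes this line bijectively. But $\Theta(\cdot,0)$ and $\Theta(0,\cdot)$ have only countably many zeros, so their product vanishes at only countably many points of the line. This contradiction proves $W_p=o(p)$.
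\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Lemma \ref{lem:rows} gives (c)$\Rightarrow$(b). Proposition \ref{prop:lower}, with $h=0$, $w=0$ and the uniform prior, gives (b)$\Rightarrow$(c).

For the other implications, note that $\ip h\beta-C\|\beta\|^2\le H(\beta)\le\ip h\beta$. By Jensen's inequality, $\log\mathcal Z_p\ge-Cp$. Choose $c$ with $\int e^{2cx^2}d\pi<\infty$. Since $\ip h\beta\le c\|\beta\|^2+\|h\|^2/(4c)$,
\begin{equation}\label{eq:expmom}
\E_\mu e^{c\|\beta\|^2}\le e^{Cp}.
\end{equation}
By Markov's inequality, the hypothesis of Theorem \ref{thm:ext}(i) holds. This gives (c)$\Rightarrow$(a).

Now assume (a), and take product measures $Q$ with $\KL(Q\|\mu)=o(p)$. By \eqref{eq:expmom} and the entropy inequality, $\E_Q\|\beta\|^2\le Cp$. Fix a large $B\ge1$, such that $\pi$ restricted to $[-B,B]$ has infinite support. Let $Y$ record the set $J=\{j:|\beta_j|\le B\}$ and the values $\beta_{J^c}$. By the chain rule,
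\[
\E_Q\,\KL\big(Q(\cdot|Y)\,\|\,\mu(\cdot|Y)\big)\le\KL(Q\|\mu).
\]
By Markov's inequality, we can fix a value of $Y$ for which this conditional divergence is $o(p)$ and $\|\beta_{J^c}\|^2\le Cp$. Then $|J^c|\le Cp/B^2\le p/2$, with $C$ independent of $B$.

The measure $Q(\cdot|Y)$ is a product. After rescaling by $B$, the measure $\mu(\cdot|Y)$ has the form in Proposition \ref{prop:lower}. Its design is $B\X_J$, where $\X_J$ consists of the columns in $J$, and its offset is $\X_{J^c}\beta_{J^c}$. Hence the functional $G(\X_J)$ of this subdesign is $o(p)$.

Finally, $\Tr(\A^2)\le\|\A_{JJ}\|_F^2+2|J^c|\|\A\|_\op^2$. Also, $\|r_i\|^2$ exceeds its counterpart for $\X_J$ by at most $\sum_{j\notin J}x_{ij}^2$. Since $p\le2|J|$, we get
\[
G_p\le2G(\X_J)+C|J^c|\le o(p)+Cp/B^2 .
\]
Letting $B\to\infty$ proves (c).
\end{proof}

\section{Auxiliary Results}\label{sec:aux}

\begin{lemma}\label{lem:b}
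Suppose Assumption \ref{as:b} holds, and let $\Lambda(z)=\int e^{zy}d\lambda(y)$.
\begin{itemize}
\item[(i)] For $\theta\in\R$ and $z\in\mathbb C$, $|\Lambda(\theta+z)e^{-b'(\theta)z}|\le\Lambda(\theta)\,e^{\|b''\|_\infty|z|^2/2}$.
\item[(ii)] There is $C$ such that $\|b^{(r)}\|_\infty\le C^rr!$ for all $r\ge2$.
\item[(iii)] If $\lambda$ is not Gaussian, then $\Lambda$ has a complex zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ be the centered version of a variable with law $e^{\theta y-b(\theta)}d\lambda(y)$. By Taylor's theorem, $\E e^{t\xi}\le e^{\|b''\|_\infty t^2/2}$ for real $t$. This gives (i).

Next, $|\E e^{z\xi}-1|\le2\,\E[\cosh(|z|\xi)-1]\le1/2$ on a disc $|z|\le c$ that does not depend on $\theta$. On this disc, $b(\theta+z)-b(\theta)-b'(\theta)z=\log\E e^{z\xi}$ is analytic and bounded by $1$. Cauchy's estimates give (ii).

By (i), $\Lambda$ is entire of order at most $2$. If it has no zero, Hadamard's factorization theorem shows that $b$ is a polynomial of degree at most $2$. Then $\lambda$ is Gaussian.
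\end{proof}

\begin{lemma}\label{lem:rows}
Under Assumption \ref{as:X}, $\sum_{i:j(i)=j}a_i^2\le K$ for each $j$, and $\|\bR\|_\op\le2\sqrt K$. For $\alpha\in\R^n$,
\[
\sum_i\alpha_i^2\|r_i\|^2\le W_p\Big(\|\alpha\|_\infty^2+\frac{\|\alpha\|^2}p\Big),\qquad
\|\off(\X^\top\diag(\alpha)\X)\|_F^2\le4K\sum_i\alpha_i^2\|r_i\|^2 .
\]
If Assumption \ref{as:b} also holds, then $\|\off(\X^\top\diag(b''(\theta))\X)-\A\|_F^2\le CW_p(1+\|\theta\|^2/p)$ for all $\theta\in\R^n$.
\end{lemma}

\begin{proof}
The matrix $\X_*=\X-\bR$ has orthogonal columns, each no longer than the corresponding column of $\X$. This gives the first two claims, and $\|\X_*\|_\op\le\sqrt K$. Outside the $p$ longest $r_i$ we have $\|r_i\|^2\le W_p/p$, which gives the third claim.

With $\mathbf D=\diag(\alpha)$, the matrix $\X^\top\mathbf D\X$ differs from the diagonal matrix $\X_*^\top\mathbf D\X_*$ by $\X^\top\mathbf D\bR+\bR^\top\mathbf D\X_*$. Each of these two terms has Frobenius norm at most $\sqrt K\|\mathbf D\bR\|_F$. This gives the fourth claim. For the last, take $\alpha_i=b''(\theta_i)-b''(0)$, which is $O(\min(|\theta_i|,1))$ by Lemma \ref{lem:b}.
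\end{proof}

\begin{lemma}\label{lem:support}
Let $\pi$ have infinite support in $[-1,1]$, and fix $C_0,\eps>0$. There is $C_\eps$ such that every smooth $u:[-1,1]\to\R$ with $\|u^{(r)}\|_\infty\le C_0^rr!$ for all $r\ge2$ satisfies
\[
\|u'\|_\infty\le\eps+C_\eps\inf_{a\in\R}\int|u-a|\,d\pi .
\]
\end{lemma}

\begin{proof}
Suppose that $u_N$ violates the inequality with $C_\eps=N$, for each $N$. The functions $(u_N-u_N(0))/\|u_N'\|_\infty$ have $r$th derivatives bounded by $C_0^rr!/\eps$ for $r\ge2$. By the Arzel\`a--Ascoli theorem, a subsequence converges with all derivatives to a real-analytic function $u$ with $\|u'\|_\infty=1$. This limit is constant on the support of $\pi$, which has an accumulation point. So $u$ is constant, a contradiction.
\end{proof}

\begin{lemma}\label{lem:boot}
Let $\pi$ have infinite support in $[-1,1]$, and let $Q$ be spread, as defined in the proof of Proposition \ref{prop:lower}. Let $F$ be a sequence of smooth maps from $[-1,1]^p$ to Euclidean spaces, such that
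\[
\|\partial_k^rF\|\le C^rr!\quad(r\ge1),\qquad\sum_{k\ne l}\sup\|\partial_k\partial_lF\|^2\le Cp .
\]
If $\E_Q\|F\|^2=o(p)$, then $\sum_k\E_Q\|\partial_kF\|^2=o(p)$.
\end{lemma}

\begin{proof}
Let $D_kF=F-\E_kF$, and let $F=\sum_SF_S$ be the Hoeffding decomposition under $Q$. For every integer $N\ge1$, we have $|S|\le N+|S|(|S|-1)/N$. Therefore
\[
\sum_k\E_Q\|D_kF\|^2=\sum_S|S|\,\E_Q\|F_S\|^2\le N\,\E_Q\|F\|^2+\frac1N\sum_{k\ne l}\E_Q\|D_kD_lF\|^2 .
\]
Since $\|D_kD_lF\|\le4\sup\|\partial_k\partial_lF\|$, the right side is at most $o(p)+Cp/N$. So the left side is $o(p)$.

Suppose that $Q_k\ge e^{-2M}\pi$. Apply Lemma \ref{lem:support} to $\ip{F(\beta_{-k},\cdot)}{e}$ for each unit vector $e$, and take the supremum over $e$. This gives
\[
\|\partial_kF\|^2\le2\eps^2+C_{\eps,M}\,\E_k\|D_kF\|^2 .
\]
The other coordinates contribute at most $Cp/M^2$ in total. Sum over $k$, let $p\to\infty$, and then let $\eps\to0$ and $M\to\infty$.
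\end{proof}

\end{document}
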